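\documentclass[aps,twocolumn,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\Lambda\bar{\Lambda}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{A sharp limit on the threshold enhancement in the process $e^+e^-\rightarrow\LL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the large $e^+e^-\to\LL$ cross section found 1 MeV above threshold, we ask how large vector resonances can make it. We treat any number of overlapping states with arbitrary masses, couplings, mixing and contact terms, and sum the $\LL$ rescattering to all orders. The threshold cross section is then limited by the cross section at a second energy, the $\LL$ scattering amplitude, the cross section into other hadrons and the smallest width. We prove that this limit is sharp under a condition which the data satisfy. We also obtain the $\LL$ widths of all $S$- and $D$-wave vector strangeonia in closed form in the extended quark pair creation model. With its predicted couplings and a width of at least 200 MeV, the proposed $\phi(3^3S_1)$ gives at most 107 pb alone and $146\pm31$ pb with an arbitrary constant background, whatever its mass. The measured value is 305 pb. For a general strangeonium spectrum of the strength expected from duality, the measured central values require a width below about 100 MeV or a scattering length larger than those fitted to $p\bar p\to\LL$. The present errors are too large to exclude the general case.
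\end{abstract}

\maketitle

\section{Introduction}

The process $e^+e^-\to B\bar B$ gives access to the timelike form factors of baryons. For a neutral pair its cross section vanishes at threshold with the baryon momentum. Nevertheless, at $\sqrt s=2232.4$ MeV, 1 MeV above the $\LL$ threshold, the BESIII Collaboration found~\cite{BES18}
\begin{equation}\label{point}
\sigma_1=305\pm45^{+66}_{-36}\ \text{pb}.
\end{equation}
Measurements with initial state radiation (ISR) give 180--280 pb over the next 60 MeV~\cite{BaBar,BES23}, where the phase space is several times larger.

Xiao, Weng, Zhong and Zhu~\cite{Xiao} examined a strangeonium origin. At a mass of 2232 MeV they found a $\LL$ width of 5.84 MeV for $\phi(3^3S_1)$ and a negligible one for $\phi(2^3D_1)$, and they singled out $\phi(3^3S_1)$ as the likely candidate. They did not calculate the cross section. Other studies have used specific models. Final-state interactions fitted to $p\bar p\to\LL$ describe the BaBar data but not Eq.~(\ref{point})~\cite{HM16,HM23}, and a potential well points to a bound state 30 MeV below threshold~\cite{MS}. The enhancement has been fitted with $\phi(2170)$~\cite{Cao,YCL}, with a state a few MeV wide, and with known mesons coupled strongly to $\LL$~\cite{LDX}. Higher strangeonia were considered in Ref.~\cite{Bai}. A recent review takes a narrow resonance to be necessary~\cite{YHM}. Such fits cannot tell what other sets of interfering resonances could do.

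In this work we solve that problem for a pair of energies. For any number of resonances with widths of at least $\Gamma_0$, we find the exact range of the threshold cross section compatible with the cross section at a second energy. The bound is Eq.~(\ref{main}), and we construct resonances that attain it. We then apply it to the ISR data, which appeared in their present form after Ref.~\cite{Xiao}.

The ingredients have a long history. The amplitude is the usual one for overlapping resonances near a threshold~\cite{LT,Ait,Flatte,Guo}. For $\Gamma_0\to\infty$ our result reduces to the Migdal--Watson factor~\cite{MW}. The link between energy dependence and lifetime is due to Wigner and Smith~\cite{WS}, and the estimate in our proof is a matrix form of the Schwarz--Pick lemma~\cite{Pick}. To our knowledge, its reduction to cross sections, its converse with real couplings and the application are new.

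In Sec.~II we solve the pair creation model for the $\LL$ channel. The bound and its converse are proved in Sec.~III and compared with the data in Sec.~IV. Section~V is a summary.

\section{The $\LL$ decay widths}

We need the partial wave and the momentum dependence of the strangeonium vertex. In the extended quark pair creation model~\cite{Xiao,Xiao18}, two $^3P_0$ pairs join the initial $s\bar s$. (Double pair creation was also applied to baryon form factors in Ref.~\cite{Sim}.)

Let $\mathbf k$ be the momentum of the $\Lambda$, and let $\mathbf p$, $\mathbf p_3$, $\mathbf p_5$ be those of its $s$, $u$, $d$ quarks. The antiquarks have the opposite momenta. We take the baryon wave function $\exp[-(\mathbf p_\rho^2+\mathbf p_\lambda^2)/2\alpha^2]$ with the equal-mass coordinates $\mathbf p_\rho=(\mathbf p_3-\mathbf p_5)/\sqrt2$ and $\mathbf p_\lambda=(\mathbf k-3\mathbf p)/\sqrt6$.

The $ud$ and $\bar u\bar d$ pairs are spin singlets. The $s\bar s$ spin therefore passes unchanged to $\LL$, and the two vertices contract to a multiple of
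\begin{equation}
\tfrac12\mathrm{tr}[(\vec\sigma\cdot\mathbf p_3)(\vec\sigma\cdot\mathbf p_5)]
=\tfrac14(\mathbf k-\mathbf p)^2-\tfrac12\mathbf p_\rho^2 .
\end{equation}
The integral over $\mathbf p_\rho$ replaces $\mathbf p_\rho^2$ by $3\alpha^2/2$, so the amplitude is proportional to
\begin{equation}\label{overlap}
\int d^3p\,\psi_{nlm}(\mathbf p)\,[(\mathbf k-\mathbf p)^2-3\alpha^2]\,
e^{-3(\mathbf p-\mathbf k/3)^2/2\alpha^2}.
\end{equation}
Here $\psi_{nlm}$ is the oscillator wave function with $n$ radial nodes and strength $\beta$. The kernel is rotationally invariant, so the pair emerges in the orbital wave $l$ of the meson. In particular, $D$-wave states do not couple to the $\LL$ $S$ wave.

Define $w=3\beta^2/(\alpha^2+3\beta^2)$, $q=2w-1$, $\eta=2w(1-w)$, $h=1-w/3$ and $Z=\eta k^2/(6\alpha^2q)$. The width is $\Gamma_{\LL}=Ck\sqrt s\,\mathcal A_{nl}^2$, with one constant $C$ for all states, where
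\begin{align}\label{closed}
\mathcal A_{nl}={}&\sqrt{\frac{n!}{(n+l+\frac12)!}}\left(\frac w\beta\right)^{l+3/2}\left(\frac k3\right)^l
e^{-(1-w)k^2/6\alpha^2}\nonumber\\
&\times\sum_{j=0}^{\min(2,n)}b_j\,q^{\,n-j}L_{n-j}^{\,l+j+1/2}(Z),\\
b_0={}&h[hk^2-(2l+3)\alpha^2],\nonumber\\
b_1={}&\tfrac\eta3[2hk^2-(2l+3)\alpha^2],\qquad b_2=\tfrac19\eta^2k^2 .\nonumber
\end{align}

To derive this, multiply the unnormalized functions $\mathcal Y_{lm}(\mathbf p)L_n^{l+1/2}(p^2/\beta^2)e^{-p^2/2\beta^2}$ by $t^n$ and sum over $n$. The result is
$$(1-t)^{-l-3/2}\,\mathcal Y_{lm}(\mathbf p)\,e^{-(1+t)p^2/[2\beta^2(1-t)]}.$$
Put $y=t/(1-qt)$, $w_t=w(1-t)/(1-qt)=w-\eta y$ and $h_t=1-w_t/3$. The Gaussian in Eq.~(\ref{overlap}) then has center $w_t\mathbf k/3$, variance $w_t\alpha^2/3$ per component, and height $e^{-(1-w_t)k^2/6\alpha^2}$. Since $\mathcal Y_{lm}$ is harmonic and homogeneous, the Gaussian mean of $\mathcal Y_{lm}(\mathbf p)[(\mathbf k-\mathbf p)^2-3\alpha^2]$ is
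$$\mathcal Y_{lm}(w_t\mathbf k/3)\,h_t[h_tk^2-(2l+3)\alpha^2].$$
Up to a common constant, the integral is thus
$$\frac{w^{l+3/2}\,\mathcal Y_{lm}(\mathbf k/3)}{(1-qt)^{l+3/2}}\,
e^{-(1-w)k^2/6\alpha^2-qZy}\,(b_0+b_1y+b_2y^2).$$
Expanding in $t$ with the Laguerre generating function and normalizing $\psi_{nlm}$ gives Eq.~(\ref{closed}).

\begin{table}[h]
\caption{\label{tw}The $\LL$ widths from Eq.~(\ref{closed}), with $\alpha=400$ and the masses and $\beta$ of Ref.~\cite{Xiao}. The first row fixes $C$. All entries are in MeV.}
\begin{tabular}{ccccc}\hline\hline
State&Mass&$\beta$&Eq.~(\ref{closed})&Ref.~\cite{Xiao}\\\hline
$\phi(3^3S_1)$&2232&368&input&5.84\\
$\phi(4^3S_1)$&2627&351&1.80&1.81\\
$\phi(5^3S_1)$&2996&341&0.087&0.08\\
$\phi(6^3S_1)$&3327&334&0.15&0.84\\
$\phi(2^3D_1)$&2232&375&$4.0\times10^{-6}$&$3.90\times10^{-6}$\\
$\phi(3^3D_1)$&2732&355&3.35&3.40\\
$\phi(4^3D_1)$&3079&344&0.26&0.27\\
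$\phi(5^3D_1)$&3395&336&0.096&0.10\\\hline\hline
\end{tabular}
\end{table}

Table~\ref{tw} shows that the formula reproduces six of the seven other widths of Ref.~\cite{Xiao}. We cannot trace the difference for $\phi(6^3S_1)$, a state we do not use below. The ratio of order $10^6$ between the $3S$ and $2D$ widths reflects the laws $k$ and $k^5$. Near threshold the $\phi(3^3S_1)$ width is $g^2kf^2(k)$, with $g^2=0.220$ and, for $k$ in GeV,
\begin{equation}\label{ff}
f=(1-3.21k^2+1.93k^4-0.26k^6)\,e^{-0.294k^2}.
\end{equation}

\section{The production amplitude}

\subsection{The model}

Let $E=\sqrt s-2m_\Lambda$. We consider $N$ vector states with the effective Hamiltonian $H=M-i\Gamma/2$. The mass matrix $M$ is measured from threshold, and $\Gamma$ describes the decays into hadrons other than the $\LL$ $S$ wave. Both are constant, real and symmetric. We assume
\begin{equation}\label{broad}
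\Gamma\geq\Gamma_0>0
\end{equation}
as a matrix inequality, so that no superposition of the states decays more slowly than $\Gamma_0$.

State $i$ has the electronic width $e_i^2$ and the $S$-wave $\LL$ width $\rho(E)g_i^2$, with real $e_i$ and $g_i$. The function $\rho>0$ is the momentum $k$, possibly multiplied by a squared form factor. With the $N\times2$ matrix $V=(e,g)$ and $R(E)=(H-E)^{-1}$, define
\begin{equation}\label{W}
W(E)=\begin{pmatrix}\Pi&B\\B&K\end{pmatrix}=W_0+\tfrac12V^TR(E)V .
\end{equation}
The constant symmetric matrix $W_0$, with $\im W_0\geq0$, contains direct production ($B_0$) and a direct $\LL$ interaction with annihilation ($K_0$).

Summing the rescattering gives the production amplitude, the elastic $S$-matrix element and the photon self-energy,
\begin{equation}
F=\frac B{1-i\rho K},\quad S=\frac{1+i\rho K}{1-i\rho K},\quad
\widetilde\Pi=\Pi+i\rho BF .
\end{equation}
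Since $\im K\geq0$, we have $|1-i\rho K|\geq1$. The probability that a colliding $\LL$ pair annihilates is
\begin{equation}
P=1-|S|^2=\frac{4\rho\,\im K}{|1-i\rho K|^2}.
\end{equation}

We compare two energies $E_1\neq E_2$ and label quantities at these energies by 1 and 2. To remove the flux factor, all cross sections are multiplied by $s/s_1$. With $\kappa=12\pi/s_1$, the cross sections into $\LL$ and into all other hadrons are
\begin{equation}
\sigma=\kappa\rho|F|^2,\qquad \sigma_X=\kappa\,\im\widetilde\Pi-\sigma .
\end{equation}
For $N=1$ and $W_0=0$ this is the Flatt\'e line shape.

\subsection{The bound}

\emph{Theorem 1.} Let $\Delta=E_2-E_1$ and $\delta=|\Delta|/\Gamma_0$. For every system of the form (\ref{broad})--(\ref{W}),
\begin{equation}\label{main}
\left|\sqrt{\sigma_1}-D\sqrt{\frac{\rho_1}{\rho_2}\,\sigma_2}\,\right|
\leq\delta\sqrt{P\,\sigma_X},
\end{equation}
where $D=|1-i\rho_2K_1|/|1-i\rho_1K_1|$, $P$ is taken at $E_1$ and $\sigma_X$ at $E_2$.

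\emph{Proof.} From $R-R^\dagger=iR^\dagger\Gamma R$ we obtain, for any $z\in\mathbb C^2$,
\begin{align}\label{abs}
z^\dagger(\im W)z&=z^\dagger(\im W_0)z+\tfrac14(RVz)^\dagger\Gamma(RVz)\nonumber\\
&\geq\tfrac14\Gamma_0\|RVz\|^2 .
\end{align}
Choose
\begin{equation}
u=\frac{(0,1)^T}{1-i\rho_1K_1},\qquad v=(1,i\rho_2F_2)^T .
\end{equation}
Then $W_2v=(\widetilde\Pi_2,F_2)^T$, and hence
\begin{equation}\label{flux}
u^\dagger(\im W_1)u=\frac P{4\rho_1},\qquad
v^\dagger(\im W_2)v=\frac{\sigma_X}\kappa .
\end{equation}
Direct multiplication gives
\begin{equation}\label{id1}
u^T(W_1-W_2)v=F_1-F_2\,\frac{1-i\rho_2K_1}{1-i\rho_1K_1}.
\end{equation}
On the other hand, $R$ is symmetric and $R_1-R_2=-\Delta R_1R_2$, so
\begin{equation}\label{id2}
u^T(W_1-W_2)v=-\tfrac12\Delta\,(R_1Vu)^T(R_2Vv).
\end{equation}
By the Cauchy--Schwarz inequality and Eqs.~(\ref{abs}) and (\ref{flux}), the modulus of Eq.~(\ref{id2}) is at most $\delta\sqrt{P\sigma_X/(\kappa\rho_1)}$. Multiplying Eq.~(\ref{id1}) by $\sqrt{\kappa\rho_1}$ and using the triangle inequality gives Eq.~(\ref{main}). $\square$

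The number, masses and couplings of the resonances have dropped out. The scattering amplitude is needed only at $E_1$, where it is essentially the scattering length.

The proof gives two refinements. First, $W_0$ cancels in Eq.~(\ref{id2}), so $P$ and $\sigma_X$ may be replaced by the parts that proceed through the resonances. Second, Eq.~(\ref{broad}) is used only for the two vectors $\psi=R_1Vu$ and $\psi=R_2Vv$. One may therefore replace $1/\Gamma_0$ by the geometric mean of their dwell times $\psi^\dagger\psi/\psi^\dagger\Gamma\psi$. In that form the bound also admits narrow states, such as the distant $\phi(1020)$.

\subsection{Saturation of the bound}

\emph{Theorem 2.} Fix $E_1$, $E_2$, $\rho_1$, $\rho_2$ and $\Gamma_0$. Let $K_1$, $\sigma_2\geq0$ and $\sigma_X$ be given, with $\im K_1>0$ and
\begin{equation}\label{cond}
\rho_2\,\im K_1\,\sigma_2<\big(\sqrt{1+\delta^2}-\delta\big)^2\sigma_X .
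\end{equation}
Then every $\sigma_1\geq0$ allowed by Eq.~(\ref{main}) is realized, together with these data, by two resonances of a common width $\Gamma\geq\Gamma_0$ with real couplings and real $W_0$, or by a limit of such systems.

\emph{Proof.} Write
$$\sqrt{\sigma_1}=D\sqrt{\rho_1\sigma_2/\rho_2}+\lambda\delta\sqrt{P\sigma_X},\qquad|\lambda|\leq1 .$$
The case $\lambda=0$ is a limit of the others, so let $\lambda\neq0$ and put $\Gamma=\Gamma_0/|\lambda|$. For a phase $\theta$ to be fixed later, set
\begin{align}
\mathcal F&=e^{i\theta}\sqrt{\sigma_2/(\kappa\rho_2)},\\
c&=-\mathrm{sgn}(\lambda\Delta)\,e^{i\theta}\,
\frac{1-i\rho_2K_1}{|1-i\rho_2K_1|}\sqrt{\frac{\sigma_X}{\kappa\,\im K_1}} .\nonumber
\end{align}

As $\mu$ runs over the real axis and infinity,
\begin{equation}
\zeta(\mu)=\frac{\mu-E_2-i\Gamma/2}{\mu-E_1+i\Gamma/2}
\end{equation}
traces the circle with center $i\Delta/\Gamma$ and radius $\sqrt{1+\Delta^2/\Gamma^2}$. Since $|\Delta|/\Gamma\leq\delta$, this circle encloses the open disk $|\zeta|<\sqrt{1+\delta^2}-\delta$. By Eq.~(\ref{cond}), the equation $\im[c\zeta(\mu)]=\rho_2\re\mathcal F$ then has two solutions $\mu_\pm$. We take $M=\mathrm{diag}(\mu_+,\mu_-)$ and the couplings
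\begin{align}
g_\pm&=\sqrt{2\,\im K_1/\Gamma}\;|\mu_\pm-E_1-i\Gamma/2|,\nonumber\\
e_\pm&=g_\pm\,[c\zeta(\mu_\pm)-i\rho_2\mathcal F].
\end{align}
They are real by construction. An infinite $\mu_\pm$ is understood as a limit with $e_\pm/g_\pm$ and $W(E_1)$ held fixed. The $g_\pm$ give the prescribed $\im K_1$, and a real $K_0$ supplies $\re K_1$.

For $v=(1,i\rho_2\mathcal F)^T$ these choices give $R_2Vv=c\,(R_1g)^*$, and $\|R_1g\|^2=4\,\im K_1/\Gamma$. Consequently
$$v^\dagger(\im W_2)v=|c|^2\,\im K_1=\sigma_X/\kappa ,$$
and the second component of $(W_1-W_2)v$ equals $-2c\Delta\,\im K_1/\Gamma$.

It remains to make $\mathcal F$ the true amplitude $F_2$. This means that the second component of $W_2v$ is $\mathcal F$, which is equivalent to
\begin{equation}\label{B1}
B(E_1)=\mathcal F(1-i\rho_2K_1)-2c\Delta\,\im K_1/\Gamma .
\end{equation}
A real $B_0$ takes care of the real part. For the imaginary part, note that the points $c\zeta(\mu_\pm)$ are the ends of a horizontal chord. Their mean real part is therefore that of the center $ic\Delta/\Gamma$, and
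\begin{align*}
\im B(E_1)&=\tfrac12\,\im K_1\,(e_+/g_++e_-/g_-)\\
&=\im K_1\,[\rho_2\,\im\mathcal F-(\Delta/\Gamma)\,\im c].
\end{align*}
The imaginary part of Eq.~(\ref{B1}) becomes
\begin{equation}
\im\mathcal F-\rho_2\,\re K_1\,\re\mathcal F=(\Delta/\Gamma)\,\im K_1\,\im c .
\end{equation}
This is homogeneous and linear in $\cos\theta$ and $\sin\theta$, so it has a solution $\theta$. Finally, both terms on the right of Eq.~(\ref{B1}) are real multiples of $e^{i\theta}(1-i\rho_2K_1)$. Substitution in $F_1=B(E_1)/(1-i\rho_1K_1)$ gives the prescribed $\sigma_1$. $\square$

For the $\LL$ data used below, the left side of Eq.~(\ref{cond}) is about 0.1 nb and the right side is several nb. No inequality among the quantities in Eq.~(\ref{main}) can then be stronger.

\subsection{The bound in terms of partial widths}

Quark models predict the sums $\Gamma_{ee}=\|e\|^2$ and $\Gamma_{\LL}(E)=\rho\|g\|^2$, which do not change under mixing. Let the rescattering be due to the resonances alone, $K_0=0$, and let $B_0$ be any complex constant. Equation~(\ref{broad}) implies $\|R\|\leq2/\Gamma_0$, so that
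$$|K|\leq\|g\|^2/\Gamma_0,\qquad |B(E_1)-B(E_2)|\leq2|\Delta|\,\|e\|\,\|g\|/\Gamma_0^2 .$$
With $|F_1|\leq|B(E_1)|$ and $|B(E_2)|\leq(1+\rho_2|K_2|)|F_2|$ we find
\begin{align}\label{widths}
\sqrt{\sigma_1}\leq{}&\left[1+\frac{\Gamma_{\LL}(E_2)}{\Gamma_0}\right]\sqrt{\frac{\rho_1}{\rho_2}\,\sigma_2}\nonumber\\
&+\frac{2|\Delta|}{\Gamma_0^2}\sqrt{\kappa\,\Gamma_{ee}\,\Gamma_{\LL}(E_1)} .
\end{align}

\section{The cross section at threshold}

\subsection{Input from the ISR data}

We take $m_\Lambda=1115.68$ MeV, so that $E_1=1.04$ MeV, $k_1=34.1$ MeV and $\kappa=2.946$ mb. Between 2231 and 2250 MeV, BESIII measured an average cross section of $245\pm56\pm14$ pb~\cite{BES23}. The part of this interval above threshold is $0<E<18.64$ MeV. We multiply by $19/18.64$ and by the largest value of $s/s_1$, and use
\begin{equation}
\langle\sigma\rangle=254\pm60\ \text{pb}.
\end{equation}
This includes the $D$ wave and vacuum polarization, which only weakens our bounds. At $E_1$ we neglect the $D$ wave.

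Equations~(\ref{main}) and (\ref{widths}) both have the form
$$\sqrt{\sigma_1}\leq D(E)\sqrt{\rho_1\sigma(E)/\rho(E)}+b\,|E-E_1| .$$
We multiply by $k$, average over the interval and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{bin}
\sqrt{\sigma_1}\leq\bar D\sqrt{\frac{k_1\langle\sigma\rangle}{\langle k\rangle}}+b\,\varepsilon,\qquad
\bar D^2=\frac{\rho_1\langle k^2D^2/\rho\rangle}{k_1\langle k\rangle},
\end{equation}
where $\varepsilon=\langle k|E-E_1|\rangle/\langle k\rangle$. In this interval $k^2=m_\Lambda E$ holds to $0.5\%$, so the averages are elementary:
\begin{gather}
\langle k\rangle=96.1\ \text{MeV},\qquad \varepsilon=10.16\ \text{MeV},\nonumber\\
k_a\equiv\langle k^2\rangle/\langle k\rangle=108.2\ \text{MeV},\\
k_b^2\equiv\langle k^3\rangle/\langle k\rangle=(111.7\ \text{MeV})^2 .\nonumber
\end{gather}
The square root on the right of Eq.~(\ref{bin}) is $9.49$ pb$^{1/2}$, to be compared with $\sqrt{305}=17.46$.

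The total widths predicted for $\phi(3^3S_1)$ and $\phi(2^3D_1)$ near 2.2 GeV are 200--300 MeV~\cite{Pang,Li}. We take $\Gamma_0=200$ MeV.

\subsection{The state $\phi(3^3S_1)$}

We use $\Gamma_{ee}=0.21$ keV~\cite{Xiao} and $\rho=kf^2$ from Eq.~(\ref{ff}), which gives $\Gamma_{\LL}(E_1)=7.4$ MeV. For this state alone, the cross section is largest when its mass is $E_1$, so
\begin{equation}
\sigma_1\leq\frac{\kappa\,\Gamma_{ee}\Gamma_{\LL}(E_1)}{[\Gamma_0+\Gamma_{\LL}(E_1)]^2}=107\ \text{pb}.
\end{equation}

An interfering background could supply the missing strength, but Eq.~(\ref{widths}) limits this possibility too. In the interval we have $1\leq f^{-2}\leq1+8k^2$, with $k$ in GeV. With $x=g^2/\Gamma_0=1.10$ GeV$^{-1}$,
\begin{equation}
\bar D^2\leq f^2(k_1)\,[1+8k_b^2+2xk_a+x^2k_b^2]=1.34 ,
\end{equation}
and $b\varepsilon=1.09$ pb$^{1/2}$. For any mass and any complex constant background we obtain
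\begin{equation}
\sigma_1\leq146\pm31\ \text{pb},
\end{equation}
where the error comes from $\langle\sigma\rangle$. Conversely, $\sigma_1=305$ pb would require $\langle\sigma\rangle\geq560$ pb.

Next we add $\phi(2^3D_1)$, with $\Gamma_{ee}=0.59$ keV~\cite{Xiao}. By Sec.~II it leaves $\|g\|$ unchanged. For arbitrary masses and arbitrary $S$--$D$ mixing the bound rises only to $172\pm34$ pb.

The $\LL$ width scales as the fourth power of the pair creation strength, which is uncertain by about 30\%~\cite{Xiao}. Raising the strength by this amount changes the bound of 146 pb to 221 pb. The bound stays below 305 pb even if the width is multiplied by 4.5.

\subsection{Arbitrary vector strangeonia}

We now drop the quark model couplings and use Theorem~1 with $\rho=k$. We set $K_1=-a$, neglecting corrections of order $k_1^2$, where $a$ is the $^3S_1$ scattering length. Four potentials fitted to $p\bar p\to\LL$ provide its value~\cite{HM23}. Then
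\begin{equation}
\bar D^2=\frac{1+2k_a\,\im K_1+k_b^2|K_1|^2}{1+2k_1\im K_1+k_1^2|K_1|^2},
\quad b=\frac{\sqrt{P\sigma_X}}{\Gamma_0}.
\end{equation}
For the cross section through the $s\bar s$ states we assume $\sigma_X\leq7$ nb throughout the interval. This is $0.4\,\sigma(e^+e^-\to\mu^+\mu^-)$, slightly above the duality value for the strange current.

\begin{table}[h]
\caption{\label{tb}The upper bound on $\sigma_1$ for $\Gamma_0=200$ MeV, and the largest $\Gamma_0$, denoted by $\Gamma_c$, for which Eq.~(\ref{bin}) allows 305 pb. The errors come from $\langle\sigma\rangle$.}
\begin{tabular}{cccccc}\hline\hline
Potential&$a$ (fm)&$\bar D$&$P$&Bound (pb)&$\Gamma_c$ (MeV)\\\hline
I&$0.74-0.56i$&1.245&0.317&$202\pm40$&85\\
II&$0.66-0.37i$&1.178&0.223&$174\pm35$&64\\
III&$1.00-0.44i$&1.253&0.256&$197\pm39$&77\\
IV&$0.98-0.65i$&1.305&0.355&$222\pm43$&100\\\hline\hline
\end{tabular}
\end{table}

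The results are collected in Table~\ref{tb}. With these scattering lengths, the measured central values require some superposition of the states to be narrower than about 100 MeV, however many states there are. The limit $\Gamma_c$ scales as $\sqrt{\sigma_X}$.

Alternatively, we may keep $\Gamma_0=200$ MeV and leave $a$ free. For $|a|\leq1.5$ fm, both $\bar D$ and $P$ are largest at $a=-1.5i$ fm, where they equal 1.457 and 0.654. The bound is then 298 pb. Broad strangeonia thus need $|a|>1.5$ fm, while all four potentials have $|a|<1.2$ fm.

These conditions are necessary ones. Theorem~2 concerns two energies and does not provide a fit to all the ISR intervals.

\subsection{Uncertainties}

The beam energy of the point (\ref{point}) is uncertain by 0.59 MeV~\cite{BES18}. Since the bounds are nearly proportional to $k_1$, this adds an error of 20--27\%. We combine it in quadrature with the errors of $\sigma_1$ and $\langle\sigma\rangle$. The measurement then exceeds the bound by about 3 standard deviations for $\phi(3^3S_1)$ alone, and by about 2 when a background is allowed. For Table~\ref{tb} the excess is only 1.0--1.7 standard deviations. The present data therefore do not exclude broad resonances in general.

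One more scan point would be a sensitive test. If $\sigma_1=305$ pb, then Eq.~(\ref{main}) with the inputs of Table~\ref{tb} requires about 450 pb or more at $\sqrt s=2237.4$ MeV. A clearly smaller value would rule out all these spectra at once.

On the theoretical side, Eq.~(\ref{W}) assumes short-range forces and no other sharp threshold that matters in the interval. A finite interaction radius $r_0$ can be included as in $R$-matrix theory~\cite{LT}, provided the interior $\LL$ states also satisfy Eq.~(\ref{broad}). This multiplies $F$ and $S$ by phases and replaces $-a$ by $r_0-a$. For $r_0\leq1.3$ fm it reduces $|\re K_1|$ and lowers the bounds in Table~\ref{tb}.

\section{Summary}

We have found the range of threshold cross sections that overlapping vector resonances can produce, given the cross section at a second energy. The result, Eq.~(\ref{main}), holds for any number of states and any couplings. Under the condition (\ref{cond}), two resonances fill the whole range.

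For the strangeonium decays, we have obtained the $\LL$ widths of the extended quark pair creation model in closed form. With the couplings of Ref.~\cite{Xiao} and a width of at least 200 MeV, $\phi(3^3S_1)$ falls short of the BESIII value by a factor of nearly three alone and by a factor of two with a constant background. No choice of its mass changes this. A large $\LL$ partial width is thus not enough to explain the enhancement.

For a general strangeonium spectrum with $\sigma_X\leq7$ nb, the central values require a width below about 100 MeV or a scattering length larger than those fitted to $p\bar p\to\LL$. This conclusion is limited by the present errors, and a measurement a few MeV above the existing point could test it.

\end{document}
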